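\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\err}{\bigl(1+O(1/M)\bigr)}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sharp SINR Asymptotics for Correlated MIMO Linear Receivers and Their Range of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The outage of a linear multi-antenna receiver is governed by the tails of its SINR. For MMSE and zero-forcing receivers with $M$ antennas and a fixed number of correlation matrices, Moustakas and Kazakopoulos derived a saddle-point formula for the SINR density, in part by the replica method. We prove that this formula has relative error $O(1/M)$, even when every interfering stream has its own correlation matrix. The bound is uniform from zero SINR to any level short of an explicit threshold in the upper tail, and it carries over to the outage probability and the bit-error rate. Both the rate and the threshold are optimal: just past the threshold the formula can be wrong by an exponential factor. We find the correct exponent at every SINR, and give conditions under which the formula is restored by choosing the right saddle point. We also exhibit channels for which no choice restores it, the true density being larger by a factor $2$ or smaller by a factor $\sqrt{2\pi}/e$.
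\end{abstract}

\section{Introduction}

A base station with many antennas usually separates its users with a linear filter, most often the minimum mean square error (MMSE) or the zero-forcing (ZF) filter. Under slow fading, a link is judged by the probability that the signal to interference and noise ratio (SINR) falls below a target. This probability is small, so an approximation is useful only if its \emph{relative} error is small.

The law of the SINR is known exactly when the channel has enough symmetry \cite{GSC,GHP,KAAC}. Users that reach the array from different directions have different correlation matrices, and the symmetry is lost. For large arrays one then has deterministic equivalents \cite{WCDS,ZZXS}, and a central limit theorem when the matrices commute \cite{TZ,KKHN}. Neither describes the tails. These have been approximated, without error bounds, by generalized Gamma laws \cite{Li}, by ratios of permanents \cite{BSM} and, for uncorrelated channels, by the Coulomb gas method \cite{M11}.

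The closest work is that of Moustakas and Kazakopoulos \cite{MK}. For a fixed number $K$ of interfering arrays, their Proposition~1 gives a saddle-point formula for the density at every SINR, with corrections of order $1/M$. The derivation assumes that a deterministic equivalent extends to negative arguments, and it uses a central limit theorem obtained with replicas. The error is stated in absolute terms, which says nothing in the tails. We study the relative error, which is the quantity estimated in their derivation.

In this paper we prove the formula with relative error $O(1/M)$, for any $K$ up to order $M$ and without commutativity. The result is uniform down to zero SINR and extends into the upper tail up to an explicit threshold. We show that this threshold cannot be improved in general, so the statement for every SINR is false in the relative sense. For every SINR, we identify the exponent as the value of a finite-dimensional maximization and give conditions that yield the exact prefactor. For MMSE with fixed $K$ and generic powers, the formula evaluated at the maximizer is always correct up to a constant factor.

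The proof writes the SINR as the squared length of a random vector with an explicit density. Several ingredients come from elsewhere. Rank-one tilting of Gaussian columns is used for extreme eigenvalues in \cite{GH,Mai}. The operator form of the expected determinant and its monotonicity come from Marcus, Spielman and Srivastava \cite{MSS}. Our comparison of fixed points follows Yates \cite{Yates}, and our covering argument follows the theory of nonlinear large deviations \cite{CD,Eldan}. Determinantal prefactors in infinite dimension go back to Bolthausen \cite{Bolt}, and nonstandard prefactors for Gaussian quadratic forms appear in \cite{BGL}.

{\em Outline:} Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states the results. Section~\ref{sec:examples} shows by examples that they are sharp, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

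\section{Channel Model}\label{sec:model}

The receiver has $M$ antennas. The desired stream has channel $h_0\sim\CN(0,p_0R_0/M)$ with $R_0\succ0$. There are $K\ge1$ interfering arrays. Array $k$ sends $N_k$ streams, each with a channel distributed as $\CN(0,p_kR_k/N_k)$, where $p_kR_k\succeq0$ is nonzero. We label these channels $h_1,\dots,h_N$, with $N=\sum_kN_k$. All channels are independent, and symbols and noise have unit variance. This is the scaling of the SINR in \cite{MK}, but here $K$ may grow with $M$ and $N_k=1$ is allowed.

\subsection{MMSE and ZF Receivers}

The SINR is $\gamma=h_0^\dagger(I+z^{-1}\sum_{j\ge1}h_jh_j^\dagger)^{-1}h_0$. The MMSE receiver has $z=1$. The ZF receiver is the limit $z\downarrow0$, which we write as $z=0$. Put $A=(p_0R_0)^{-1}$, and $\Theta_j=A^{1/2}(p_kR_k/N_k)A^{1/2}$ for a stream $j$ of array $k$. Then
\begin{equation}
M\gamma=g^\dagger W^{-1}g,\qquad W=A+z^{-1}\sum_{j=1}^Nw_jw_j^\dagger,
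\end{equation}
with independent $g\sim\CN(0,I)$ and $w_j\sim\CN(0,\Theta_j)$.

\subsection{Saddle Points and Standing Assumption}

Define
\begin{equation}
r_j(\Sigma)=\frac1{z+\tr\Theta_j\Sigma},\qquad
F(\Sigma)=M+\ln\det\Sigma-\tr A\Sigma+\sum_j\ln r_j(\Sigma).
\end{equation}
A \emph{saddle point} at $\gamma$ is a critical point $Q\succ0$ of $F$ subject to $\tr Q=M\gamma$. With a multiplier $s\in\mathbb R$, this means
\begin{equation}\label{eq:saddle}
Q^{-1}=A+sI+\sum_jr_j(Q)\Theta_j .
\end{equation}
These are the fixed-point equations of \cite{MK} in whitened coordinates. We assume throughout that \eqref{eq:saddle} has a solution $Q_0$ at $s=0$ and that, for a constant $L\ge1$,
\begin{equation}\label{eq:ass}
L^{-1}I\preceq A\preceq LI,\qquad N\le LM,\qquad r_j^0\|\Theta_j\|\le L/M,\quad\text{where } r_j^0=r_j(Q_0).
\end{equation}
No convergence of spectra is required.

For MMSE, $F$ has a maximizer $Q_0$ and $r_j^0\le1$, so the last condition holds whenever $\|\Theta_j\|\le L/M$. For either receiver and arbitrary interferer powers, it also holds if $N\le(1-\epsilon)M$ and the $\Theta_j$ have bounded condition numbers. Indeed, $F$ is then at most $(1-N/M)\ln\det\Sigma-\tr A\Sigma$ plus a constant, so $Q_0$ exists, and \eqref{eq:saddle} gives $\tr AQ_0\ge M-N$. Singular $\Theta_j$ are allowed for ZF as well, as long as \eqref{eq:ass} holds.

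We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\re X=(X+X^\dagger)/2$. Unless stated otherwise, the positive constants $c,C$ and those in $O(\cdot)$ and $\asymp$ depend only on $L$ and on the parameters $\delta\in(0,1)$ and $\gamma_{\max}$ introduced below, and $M$ is large in terms of these. By \eqref{eq:saddle} and \eqref{eq:ass}, $cI\preceq Q_0\preceq LI$, and the matrices $B_j^0=r_j^0Q_0^{1/2}\Theta_jQ_0^{1/2}$ satisfy
\begin{equation}\label{eq:B0}
\|B_j^0\|\le C/M,\qquad \tr B_j^0\le1,\qquad \sum_jB_j^0=I-Q_0^{1/2}AQ_0^{1/2}\preceq(1-c)I .
\end{equation}

\section{Results}\label{sec:results}

We begin with an exact representation. Let $\partial_X$ be the derivative with respect to $A$ in the direction $X$, and put $\cZ(\Theta)=\prod_j(z+\partial_{\Theta_j})\det A$.

\begin{lemma}[SINR as a squared length]\label{lem:exact}
$M\gamma$ has the law of $|v|^2$, where $v\in\mathbb C^M$ has density
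\begin{equation}\label{eq:pv}
p(v)=\frac{e^{-v^\dagger Av}\,\cZ(\Theta^v)}{\pi^M\prod_j(z+v^\dagger\Theta_jv)},\qquad
\Theta_j^v=\Theta_j-\frac{\Theta_jvv^\dagger\Theta_j}{z+v^\dagger\Theta_jv}.
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:exact}.\end{proof}

We write $P_M(\gamma)$ for the SINR density obtained by integrating $p$ over spheres.

\subsection{Derivation of the PDF}

The threshold in our main result is
\[
s_c=-\lambda_{\min}(A)=-\frac1{p_0\|R_0\|}.
\]

\begin{lemma}[Principal branch]\label{lem:branch}
For each $s>s_c$, \eqref{eq:saddle} has exactly one solution $Q_s\succ0$. The function $\gamma(s)=\tr Q_s/M$ is smooth and strictly decreasing, and tends to $0$ as $s\to\infty$. Moreover, for every $\gamma>0$, $F$ attains its maximum on $\{\Sigma\succ0:\tr\Sigma=M\gamma\}$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:branch}.\end{proof}

The ergodic SINR is $\gamma_{erg}=\gamma(0)$. For any saddle point $Q$, write $r_j=r_j(Q)$ and $B_j=r_jQ^{1/2}\Theta_jQ^{1/2}$, and define
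\begin{gather}
\Gamma_{jk}=\tr B_jB_k,\qquad b_j=\tr B_jQ,\qquad \hat\Gamma=\Gamma-\frac{bb^T}{\tr Q^2},\\
\Lambda_{jk}(\Sigma)=\sqrt{r_j^0r_k^0r_j(\Sigma)r_k(\Sigma)}\,\tr(\Theta_jQ_0\Theta_k\Sigma),\qquad H(\Sigma)=\det(I_N-\Lambda(\Sigma)).
\end{gather}
The approximation attached to $Q$ is
\begin{equation}\label{eq:Pbar}
\Pb_M(\gamma)=\frac{M\,e^{F(Q)-F(Q_0)}\,H(Q)}{\sqrt{2\pi\,\tr Q^2\,\det(I-\hat\Gamma)\,H(Q_0)}} .
\end{equation}

\begin{remark}
This is the formula of \cite{MK}, including the factor $\sqrt M$ that appears in its Appendix~B. In the notation used there, $I_{erg}(s)=Ms\gamma-F(Q)$ up to an additive constant, $e^{v_1/2}=H(Q)/\sqrt{H(Q_0)\det(I-\Gamma)}$, and $|I''_{erg}|\det(I-\Gamma)=\tr Q^2\det(I-\hat\Gamma)$. The last identity is \eqref{eq:gprime} below. All the $N\times N$ determinants reduce to size $K$.
\end{remark}

\begin{proposition}[PDF of SINR]\label{prop:pdf}
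Uniformly in $s\ge(1-\delta)s_c$, with $Q=Q_s$ and $\gamma=\gamma(s)$,
\begin{equation}
P_M(\gamma)=\Pb_M(\gamma)\err .
\end{equation}
This range contains $0<\gamma\le\gamma_{erg}+c$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:pdf}.\end{proof}

\begin{remark}
If $R_0=I$ and $N\le(1-\epsilon)M$, then \eqref{eq:saddle} gives $(s-s_c)\gamma(s)\ge\epsilon$. In this case Proposition~\ref{prop:pdf} covers every bounded range of $\gamma$, whatever the correlations of the interferers.
\end{remark}

\subsection{The Whole Range of $\gamma$}

Past the threshold there can be several saddle points. To compare them, let $\phi(y)=y-\ln(1+y)$ and, for a saddle point $Q$, set
\[
y_j(\Sigma)=r_j\tr\Theta_j(\Sigma-Q),\qquad \Psi(y)=\sum_j\phi(y_j),\qquad D(\Sigma)=\tr\phi(Q^{-1/2}\Sigma Q^{-1/2}-I).
\]
Here $D$ is the relative entropy of $\CN(0,\Sigma)$ with respect to $\CN(0,Q)$. Substituting \eqref{eq:saddle} gives
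\begin{equation}\label{eq:FD}
F(\Sigma)-F(Q)-s\tr(\Sigma-Q)=\Psi(y(\Sigma))-D(\Sigma).
\end{equation}
So $Q$ maximizes $F$ at its trace exactly when $\Psi\le D$ there. We call $Q$ \emph{dominant} if this holds with a margin:
\begin{equation}\label{eq:dom}
\Psi(y(\Sigma))\le(1-\delta)D(\Sigma)\quad\text{for all }\Sigma\succ0\text{ with }\tr\Sigma=\tr Q .
\end{equation}
Let $\sigma_1\ge\dots\ge\sigma_M$ be the eigenvalues of $Q/\gamma$, which sum to $M$. We call $Q$ \emph{diffuse} if $\sigma_1\le1/\delta$, and \emph{condensed} if $\sigma_1\ge\delta M$ and $\sigma_2\le1/\delta$.

\begin{proposition}[PDF at every SINR]\label{prop:all}
Let $0<\gamma\le\gamma_{\max}$, and let $Q$ maximize $F$ subject to $\tr Q=M\gamma$.
\begin{enumerate}
\item[(a)] With no further hypothesis,
\[
-C\le\ln\bigl(\gamma P_M(\gamma)\bigr)-F(Q)+F(Q_0)\le C\min\{K\ln M,\sqrt{M\ln M}\}.
\]
\item[(b)] If $Q$ is dominant, then $P_M(\gamma)\asymp\Pb_M(\gamma)$, with constants that may also depend on $K$.
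\item[(c)] If $Q$ is dominant and either diffuse or condensed, then, uniformly in $K$,
\[
P_M(\gamma)=\kappa\,\Pb_M(\gamma)\err,\qquad
\kappa=\begin{cases}1&\text{(diffuse)},\\ \sqrt{2\pi}/e&\text{(condensed)}.\end{cases}
\]
\end{enumerate}
In addition, uniformly in $v$,
\begin{equation}\label{eq:Zv}
\cZ(\Theta^v)=e^{-F(Q_0)}H(Q_0)^{-1/2}H(vv^\dagger)\err .
\end{equation}
Thus \eqref{eq:pv} gives $P_M$ as an explicit spherical integral, with relative error $O(1/M)$ on all of $(0,\infty)$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:pdf}.\end{proof}

For the MMSE receiver with fixed $K$, dominance is the typical case.

\begin{proposition}[Generic powers]\label{prop:generic}
Let $z=1$, $K\le L$, $N_k\ge M/L$ and $\|R_k\|\le L$. For each $\gamma\le\gamma_{\max}$, the maximizer is dominant for all $(p_1,\dots,p_K)\in[1/L,L]^K$ outside a set of Lebesgue measure at most $C\delta$. Here $C$ does not depend on $\delta$.
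\end{proposition}
\begin{proof}See Appendix~\ref{app:generic}.\end{proof}

For example, suppose that $R_k=\tilde R_k\otimes I_m$ for all $k\ge0$, with $M/m\le1/\delta$, as for a receiver spread over a few sites. Then every saddle point is diffuse. At each $\gamma$, the formula evaluated at the maximizer therefore has relative error $O(1/M)$ for all powers outside the exceptional set.

\subsection{Outage Probability and Average BER}

\begin{proposition}[Outage and BER]\label{prop:ber}
Let $\gamma_1=\gamma(s_c/2)$, and take $\Pb_M$ on the principal branch. Uniformly over all nonincreasing functions $P_e:(0,\infty)\to[0,1]$,
\[
\ex P_e(\gamma)=\err\int_0^{\gamma_1}P_e(t)\Pb_M(t)\,dt .
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:ber}.\end{proof}

The indicator of $(0,\gamma_0]$ gives the outage probability at any target $\gamma_0$, however small. Any conditional bit-error probability that decreases with the SINR gives the average bit-error rate (BER).

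\section{Examples}\label{sec:examples}

\emph{1) The rate $1/M$ is optimal.} Take ZF with $p_0=1$, all $R_k=I$ and $N=M/2$. Then $M\gamma$ has the Gamma law of shape $m=M-N$ \cite{GHP}. Here $Q=\gamma I$, $\hat\Gamma=0$ and $H(Q)=H(Q_0)=m/M$. So \eqref{eq:Pbar} is the exact density with $(m-1)!$ replaced by $\sqrt{2\pi/m}\,(m/e)^m$, and $P_M/\Pb_M=1-1/(12m)+O(m^{-2})$.

\emph{2) The threshold $s_c$ is optimal.} Split the receiver into $K$ sites of $m=M/K$ antennas, with coordinate projections $\Pi_k$. Take MMSE with $p_0=1$, $R_0=I$, $R_k=K\Pi_k$, $N_k=2m$ and $p_k=2/K$. Then $A=I$, $\Theta_j=\Pi_k/m$ and $s_c=-1$. Every saddle point has the form $\sum_ka_k\Pi_k$, and on such matrices
\[
F=M-M\gamma+m\sum_kh(a_k),\qquad h(a)=\ln a-2\ln(1+a).
\]
The function $h$ has its unique maximum at $a=1$. The principal branch is $Q=\gamma I$, $s=h'(\gamma)-1$, and it reaches $s_c$ at $\gamma=1$. It continues analytically, with $s$ decreasing, through $1<\gamma<1+\sqrt2$. On this interval $\|\hat\Gamma\|\le2\gamma^2/(1+\gamma)^2<1$, so \eqref{eq:Pbar} is well defined. Also $-s$ stays below the lower spectral edge $1+(\sqrt2-1)^2$ of $W$, which is the region in which \cite{MK} uses the formula.

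Fix any $\gamma$ in this interval, and take $a_1=1+K(\gamma-1)$ and $a_2=\dots=a_K=1$. As $K\to\infty$, $K^{-1}\sum_kh(a_k)\to h(1)>h(\gamma)$. For a large fixed $K$, Proposition~\ref{prop:all}(a) therefore gives
\[
P_M(\gamma)\ge e^{c'M}\,\Pb_M(\gamma)
\]
on the continued branch, with $c'=c'(\gamma,K)>0$. A high SINR is more likely to come from one exceptional site than from all sites together.

\emph{3) Dominance cannot be dropped.} In the same model take $K=2$ and $\gamma>1+\sqrt2$. If $a_1+a_2=2\gamma$ and $x=a_1a_2$, then $h(a_1)+h(a_2)=\ln x-2\ln(1+2\gamma+x)$. Apart from the symmetric saddle point, whose exponent is too small, there are exactly two. They are the nondegenerate maximizers given by $x=1+2\gamma$. At either one, $\hat\Gamma$ has rank one, and computing its trace gives
\[
\tr Q^2\det(I-\hat\Gamma)=m\,a_1^2a_2^2\,|h''(a_1)+h''(a_2)| .
\]
The SINR is the average of two independent single-site SINRs. For a single site, $\Psi=0$ in \eqref{eq:dom}. Proposition~\ref{prop:all}(c) thus gives its density, uniformly on $(0,2\gamma]$, as
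\[
\sqrt{m/2\pi}\;a^{-1}e^{F_1(a)-F_1(\gamma_{erg})}H_1(a)H_1(\gamma_{erg})^{-1/2}\err,
\]
where $F_1(a)$ and $H_1(a)$ are the single-site values of $F$ and $H$ at $aI_m$. Now $F$ adds and $H$ multiplies over the sites. In Laplace's method for the convolution, each maximizer therefore contributes exactly \eqref{eq:Pbar}. Hence $P_M/\Pb_M\to2$.

\emph{4) Condensation occurs.} Take MMSE with $K=1$, $N=M$, $p_0=p_1=1$ and $R_0=R_1=\frac M{M+1}\mathrm{diag}(2,1,\dots,1)$. The $\Theta_j$ are scalar matrices, so the saddle point at each $\gamma$ is unique and dominant. It has the form $(A+aI)^{-1}\succ0$, so all its eigenvalues but the first are below $2$. For every $\gamma>2$ it is condensed for a small fixed $\delta$, and $P_M/\Pb_M\to\sqrt{2\pi}/e\approx0.922$.

\section{Conclusion}\label{sec:conclusion}

The saddle-point formula for the MMSE and ZF SINR has relative error $O(1/M)$ on the whole range that matters for outage and BER, even with one correlation matrix per stream. In general its validity ends at $s_c=-1/(p_0\|R_0\|)$. Beyond that point the exponent is given by the global maximum of $F$, and the prefactor can change through symmetry breaking or condensation. When the maximizer is not dominant, or is neither diffuse nor condensed, our sharp description remains a spherical integral, which we have not reduced to closed form.

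\appendices

\section{Proof of Lemma \ref{lem:exact}}\label{app:exact}

Let $z>0$ and $v=W^{-1/2}g$. Then $|v|^2=M\gamma$, and $v$ has density $\pi^{-M}\ex[\det W\,e^{-v^\dagger Wv}]$. The weight $e^{-|v^\dagger w_j|^2/z}$ has mean $z/(z+v^\dagger\Theta_jv)$ and tilts the law of $w_j$ to $\CN(0,\Theta_j^v)$. A determinant is affine along rank-one directions, so averaging one column at a time gives $z^N\ex\det W=\cZ(\Theta)$ for any covariances. This proves \eqref{eq:pv} for $z>0$.

For $z=0$ we need a bound that will be used again for both receivers. Append to the list $1,\dots,N$ at most $c_1M$ copies of one index. By \eqref{eq:B0}, for small $c_1$ the extended list has $\sum_jB_j^0\preceq I/\theta$, with a constant $\theta>1$. Put $\omega_j(u)=r_j^0(z+u^\dagger\Theta_ju)$ and $\beta_j=\tr B_j^0$. For $u\sim\CN(0,Q_0)$, with sums and products over the extended list,
\begin{equation}\label{eq:neg}
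\ex\prod_j\omega_j^{-1}=\int_{\tau\ge0}\frac{e^{-\sum_j(1-\beta_j)\tau_j}\,d\tau}{\det(I+\sum_j\tau_jB_j^0)}\le\prod_j\int_0^\infty\frac{d\tau_j}{(1+\tau_j/\theta)^{\theta}}\le e^{CM}.
\end{equation}
To see the first inequality, let $e$ be a unit eigenvector of $I+\sum_j\tau_jB_j^0$. Its eigenvalue is a convex combination of $1$ and the numbers $1+\tau_j/\theta$, the latter with weights $\theta e^\dagger B_j^0e$. Concavity of $\ln$ bounds the determinant below by $\prod_j(1+\tau_j/\theta)^{\theta\beta_j}$. Then use $e^{-\tau}\le(1+\tau/\theta)^{-\theta}$.

For ZF, \eqref{eq:neg} and homogeneity show that $e^{-v^\dagger Av}\prod_j(v^\dagger\Theta_jv)^{-1}$ is integrable. Since $\cZ$ is a polynomial and $0\preceq\Theta_j^v\preceq\Theta_j$, dominated convergence lets $z\downarrow0$ in \eqref{eq:pv}.

\section{Proof of Lemma \ref{lem:branch}}\label{app:branch}

Let $Q$ be a saddle point and $E=Q^{-1/2}\Sigma Q^{-1/2}-I$. Since $y_j=\tr B_jE$, $\tr B_j\le1$ and $\phi(0)=0$, Jensen's inequality gives $\phi(y_j)\le\tr B_j\phi(E)$. By \eqref{eq:saddle},
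\begin{equation}\label{eq:jensen}
\Psi(y(\Sigma))-D(\Sigma)\le-\tr\bigl[Q^{1/2}(A+sI)Q^{1/2}\phi(E)\bigr].
\end{equation}
At $Q=Q_0$ this reads $F(\Sigma)-F(Q_0)\le\tr[Q_0^{1/2}AQ_0^{1/2}\ln(I+E)]-\tr A(\Sigma-Q_0)$. Hence $F\to-\infty$ at the boundary of the cone, and $F-s\tr\Sigma\to-\infty$ at infinity if $s>s_c$. This proves both existence claims. For $s>s_c$, \eqref{eq:FD} and \eqref{eq:jensen} show that any solution is the strict global maximizer of $F-s\tr\Sigma$, so it is unique.

In the variables $\ln r_j$, equation \eqref{eq:saddle} has Jacobian $I-\Gamma$. The entries of $\Gamma$ are nonnegative, with row sums at most $\|\sum_kB_k\|<1$. So $Q_s$ is smooth, $d\ln r/ds=(I-\Gamma)^{-1}b$, and
\begin{equation}\label{eq:gprime}
-M\gamma'(s)=\tr Q^2+b^T(I-\Gamma)^{-1}b=\tr Q^2\,\frac{\det(I-\hat\Gamma)}{\det(I-\Gamma)}>0 .
\end{equation}
Finally, $\gamma(s)\le1/s$ for $s>0$, because $Q_s^{-1}\succeq sI$.

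\section{Proof of Propositions \ref{prop:pdf} and \ref{prop:all}}\label{app:pdf}

We first find $\cZ(\Theta^v)$ up to a constant independent of $v$. We then integrate over the sphere, and finally fix the constant by normalization.

\subsection{A Priori Bounds}

\begin{lemma}[Comparison]\label{lem:comp}
For $i=1,2$, let $\Sigma_i\succ0$ satisfy $\Sigma_i^{-1}=A_i+\sum_j\Theta_j'/(z_i+\tr\Theta_j'\Sigma_i)$, where $\Theta_j'\succeq0$. If $z_1\ge z_2\ge0$, $A_2\succ0$, $\lambda\ge1$ and $A_1\preceq\lambda A_2$, then $\lambda\Sigma_1\succeq\Sigma_2$.
\end{lemma}
\begin{proof}
Let $\theta$ be minimal with $\theta\Sigma_1\succeq\Sigma_2$. If $\theta>\lambda$, then $\theta(z_1+\tr\Theta'_j\Sigma_1)\ge z_2+\tr\Theta'_j\Sigma_2$. Hence $\Sigma_1^{-1}\prec\theta\Sigma_2^{-1}$, which contradicts minimality.
\end{proof}

For any saddle point we get $\lambda Q\succeq Q_0$ and $r_j\le\lambda r_j^0$, with $\lambda=1+Ls_+$ and $s_+=\max(s,0)\le1/\gamma$. So for $\gamma\le\gamma_{\max}$,
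\begin{equation}\label{eq:apriori}
S:=Q/\gamma\succeq cI,\qquad X_j:=M\gamma r_j\Theta_j\preceq CI .
\end{equation}
If $s\ge(1-\delta)s_c$, then $c(1+s_+)I\preceq A+sI\preceq Q_s^{-1}\preceq C(1+s_+)I$. So $\gamma(s)\le C$ and, by \eqref{eq:jensen}, $Q_s$ is dominant and diffuse with a smaller constant $\delta$. Also $-\gamma'(s)\asymp1$ near $s=0$, by \eqref{eq:gprime}. Proposition~\ref{prop:pdf} therefore follows from Proposition~\ref{prop:all}(c).

The matrix $\Lambda(\Sigma)$ is the Gram matrix of the products
\[
\Bigl(\sqrt{r_j^0}\,Q_0^{1/2}\Theta_j^{1/2}\Bigr)\Bigl(\sqrt{r_j(\Sigma)}\,\Theta_j^{1/2}\Sigma^{1/2}\Bigr),
\]
whose second factors have Frobenius norm at most $1$. By Cauchy--Schwarz, $\|\Lambda\|\le\|\sum_jB_j^0\|$ and $\Lambda_{jj}\le\|B_j^0\|$. Hence, for every $\Sigma\succeq0$ at which $\Lambda$ is defined,
\begin{equation}\label{eq:Lam}
0\preceq\Lambda\preceq(1-c)I,\qquad|\Lambda_{jk}|\le C/M,\qquad c\le H\le1 .
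\end{equation}
We will also use the following fact. If an $N\times N$ matrix $Y$ has entries $O(1/M)$ and $\|Y\|\le1-c$, then
\begin{equation}\label{eq:inv}
(I-Y)^{-1}-I=Y+Y(I-Y)^{-1}Y\quad\text{has entries }O(1/M).
\end{equation}

\subsection{The Expected Determinant}

\begin{lemma}\label{lem:det}
Uniformly in $v$, $\cZ(\Theta^v)=\cZ(\Theta)H(vv^\dagger)\err$.
\end{lemma}
\begin{proof}
Put $a_j=\Theta_jv/\sqrt{z+v^\dagger\Theta_jv}$, so that $a_ja_j^\dagger\preceq\Theta_j$. Let $\Theta_j'=\Theta_j-ta_ja_j^\dagger$ for $t\in[0,1]$, and consider $\cZ=\cZ(\Theta')$ with a parameter $\zeta>z$ in place of $z$. Let
\[
G=\nabla_A\ln\cZ=\ex[W^{-1}\det W]/\ex\det W,\qquad 0\prec G\preceq LI .
\]
Let $\cZ_j$ and $G_j$ be the same quantities without stream $j$, and put $\rho_j=1/(\zeta+\tr\Theta_j'G_j)$. Then $\cZ=\cZ_j/\rho_j$. Also, $w_j^\dagger\,\mathrm{adj}\,W$ does not change when stream $j$ is removed from $W$. Taking the logarithmic gradient of the first identity, and the mean of $W\,\mathrm{adj}\,W=(\det W)I$, we obtain
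\begin{equation}\label{eq:cavity}
G=G_j+\rho_j\partial_{\Theta_j'}G_j,\qquad AG+\sum_j\rho_j\Theta_j'G_j=I .
\end{equation}

\emph{Step 1: monotonicity.} We claim that, for any set of streams,
\begin{equation}\label{eq:mono}
\partial_XG\preceq0\quad(X\succeq0),\qquad-\partial_AG\preceq G .
\end{equation}
Suppose a polynomial $f(Y)$ has no zero with $\im Y\succ0$, as is true of $\det$. For such $Y$ and for $X\succeq0$, the zeros of $x\mapsto f(Y+xX)$ lie in the open lower half-plane. So $\partial_X\ln f(Y)$ is zero or has negative imaginary part, and $(\zeta+\partial_X)f$ is again free of zeros. By induction this applies to $\cZ$. Thus $\im e^\dagger G(A+i\epsilon X)e\le0$ for all $X\succ0$ and all vectors $e$. Letting $\epsilon\downarrow0$ gives the first claim.

By the first identity in \eqref{eq:cavity}, $G$ is then nondecreasing in the copy of $\zeta$ attached to each stream, and hence in $\zeta$. Differentiating $\theta G(\theta A;\zeta)=G(A;\theta\zeta)$ at $\theta=1$ gives the second claim.

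\emph{Step 2: two approximate fixed points.} Let $U=\sum_jr_j^0a_ja_j^\dagger$, so that $\tr U\le C$, and put
\[
Q^{(t)}=(Q_0^{-1}-tU)^{-1}=\Bigl(A+\sum_jr_j^0\Theta_j'\Bigr)^{-1}.
\]
The trace norm of $Q^{(t)}-Q_0$ is bounded, so $r_j^0(z+\tr\Theta_j'Q^{(t)})=1+O(1/M)$. Therefore $Q^{(t)}$ solves the equation of Lemma~\ref{lem:comp} with data $(A+O(1/M),z)$, the error being Hermitian and measured in operator norm.

Suppose that $\rho_j\le2r_j^0$ for all $j$. Since $\Theta_j'\preceq L\|\Theta_j\|A$, \eqref{eq:cavity} and \eqref{eq:mono} give $0\preceq G_j-G\preceq(C/M)G_j$. The second identity in \eqref{eq:cavity} becomes
\[
\Bigl[A+\sum_j\frac{\Theta_j'}{\zeta+\tr\Theta_j'G}\Bigr]G=I+O(1/M),
\]
where the bracket is bounded. So $G$ solves the same equation with data $(A+O(1/M),\zeta)$. Lemma~\ref{lem:comp} gives $(1+C/M)G\succeq Q^{(t)}$, and hence the stronger bound $\rho_j\le(1+C/M)r_j^0$. The supposition holds for large $\zeta$, so by continuity it holds for all $\zeta>z$.

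\emph{Step 3: integration.} Let $\zeta-z\le\min_j1/(Mr_j^0)$. Then $\zeta$ can be replaced by $z$ in the equation for $G$, within the same error, and Lemma~\ref{lem:comp} applies in both directions. Thus $G_j=Q^{(t)}+O(1/M)$ and $\rho_j=r_j^0\err$, and
\[
\frac{d}{dt}\ln\cZ=-\sum_j\rho_ja_j^\dagger G_ja_j=-\tr UQ^{(t)}+O(1/M).
\]
The integral of the main term over $[0,1]$ is $\ln\det(I-Q_0U)=\ln H(vv^\dagger)$. Now let $\zeta\downarrow z$.
\end{proof}

In particular $\cZ(\Theta)>0$, since $p$ integrates to one.

\subsection{Reduction to an Average on the Sphere}

Fix a saddle point with $\gamma\le\gamma_{\max}$. For $u\sim\CN(0,S)$, let $f_S$ be the density of $|u|^2$, and let $\mu$ be the law of $u$ given $|u|^2=M$. Put
\[
\eta_X=(u^\dagger Xu-\tr XS)/M,\qquad y_j=y_j(\gamma uu^\dagger)=\eta_{X_j}\in[-1,C].
\]
Note that $\eta_I=0$ on the sphere. Substituting $v=\sqrt\gamma\,u$, \eqref{eq:saddle} and Lemma~\ref{lem:det} into \eqref{eq:pv} gives
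\begin{equation}\label{eq:master}
\gamma P_M(\gamma)=M\cZ(\Theta)\,e^{F(Q)}f_S(M)\,\ex_\mu\bigl[e^{\Psi(y)}H(\gamma uu^\dagger)\bigr]\err .
\end{equation}

We next remove the singularity of $\phi$ at $-1$. On the sphere,
\[
1+y_j\ge\frac{z+\gamma u^\dagger\Theta_ju}{z+\gamma M\|\Theta_j\|}\ge c\,\frac{z+u^\dagger\Theta_ju}{z+M\|\Theta_j\|}\ge c\,\omega_j(u).
\]
The bound $e^{CM}$ in \eqref{eq:neg} also holds under $\mu$. Indeed, $\mu$ is at most $e^{CM}$ times the uniform law on the sphere, the $\omega_j$ increase along rays, and the uniform law on the ball $|u|^2\le M$ is at most $e^{CM}$ times $\CN(0,Q_0)$. Appending $\lfloor c_1M\rfloor$ copies of $k$ gives
\[
\ex_\mu[e^\Psi;\,1+y_k<\epsilon]\le e^{CM}(C\epsilon)^{\lfloor c_1M\rfloor}\le e^{-M}
\]
for a small constant $\epsilon$. Choose a smooth $\tilde\phi\le\phi$ with bounded positive second derivative, equal to $\phi$ on $[-1+\epsilon,\infty)$. Put $\psi(y)=\sum_j\tilde\phi(y_j)$. Since $e^\psi H\ge c$, \eqref{eq:master} remains true with $\psi$ in place of $\Psi$. The function $\psi$ is convex with bounded Hessian, $0\le\psi\le\Psi$, and $\psi\asymp|y|^2$ on $[-1,C]^N$.

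A log-concave density on $\mathbb R$ with variance $1$ is at most $1$ everywhere and at least $1/8$ at its mean \cite[Lemma 5.5]{LV}. The density $f_S$ is that of a sum of independent exponentials, so it is log-concave, with mean $M$ and variance $\|S\|_F^2$. Hence $f_S(M)\asymp1/\|S\|_F$. Moreover, whenever $\tilde S=(S^{-1}-X)^{-1}\succ0$,
\begin{equation}\label{eq:tilt}
\ex_\mu e^{M\eta_X}=\frac{f_{\tilde S}(M)}{f_S(M)}\,\frac{\det\tilde S}{\det S}\,e^{-\tr XS}\le\frac{8\|S\|_F}{\|\tilde S\|_F}\,\frac{\det\tilde S}{\det S}\,e^{-\tr XS}.
\end{equation}

\begin{lemma}\label{lem:affine}
For every affine $\ell:\mathbb R^N\to\mathbb R$ there is $\Sigma\succ0$ with $\tr\Sigma=M\gamma$ and
\[
\ex_\mu e^{\ell(y)}\le8\min\bigl\{\sqrt M,\,1+\sqrt{2D(\Sigma)}\bigr\}\,e^{\ell(y(\Sigma))-D(\Sigma)} .
\]
\end{lemma}
\begin{proof}
Write $\ell(y)=\ell(0)+M\eta_X$. Add a multiple of $I$ to $X$ so that $\tilde S\succ0$ has trace $M$, and put $\Sigma=\gamma\tilde S$. Then \eqref{eq:tilt} has the stated exponent, and $\|S\|_F/\|\tilde S\|_F\le\sqrt M$.

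Let $d_i$ be the diagonal entries of $\tilde S$ in an eigenbasis of $S$. Hadamard's inequality gives $D\ge\sum_i\phi(d_i/\sigma_i-1)\ge\frac12\sum_i(1-\sigma_i/d_i)_+^2$. Since the traces agree,
\[
\|S\|_F\le|d|+\sum_i(\sigma_i-d_i)_+=|d|+\sum_i(d_i-\sigma_i)_+\le\|\tilde S\|_F\bigl(1+\sqrt{2D}\bigr).\qedhere
\]
\end{proof}

\subsection{Covering Bounds}

The range $\mathcal Y$ of $y$ lies in a subspace of dimension at most $K$ and has diameter $O(\sqrt M)$. For a standard Gaussian vector $\chi\in\mathbb R^N$, the bound for Gaussian matrix series \cite[Thm.~4.1.1]{Tropp} gives
\begin{equation}\label{eq:series}
\ex\Bigl\|\sum_j\chi_jX_j\Bigr\|\le\Bigl(2\Bigl\|\sum_jX_j^2\Bigr\|\ln2M\Bigr)^{1/2}\le C\sqrt{M\ln M}.
\end{equation}
This also bounds the Gaussian width $\ex\sup_{y\in\mathcal Y}\chi^Ty$. By Sudakov's inequality \cite[Thm.~3.18]{LT}, a set of width $w$ is covered by $\exp(Cw^2/\rho^2)$ balls of radius $\rho$. On each such ball, the tangent plane $\ell$ of $\psi$ at the centre satisfies $\ell\ge\psi-C\rho^2$, while $\ell\le\psi$ everywhere.

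If $Q$ is a maximizer, Lemma~\ref{lem:affine} gives $\ex_\mu e^\ell\le8\sqrt M$ for every tangent plane. Use either $(C\sqrt M)^K$ balls of radius $1$, or Sudakov's cover with $\rho^4=M\ln M$. This yields
\begin{equation}\label{eq:crude}
0\le\ln\ex_\mu e^\psi\le C\min\{K\ln M,\sqrt{M\ln M}\}.
\end{equation}

If $Q$ is dominant, the same lemma gives $\ex_\mu e^{(1+\delta)\ell}\le8\sup_{D\ge0}(1+\sqrt{2D})e^{-\delta^2D}\le C$. Cover the shell $\{t\le\psi<2t\}\cap\mathcal Y$ by $n_t$ balls of radius $\epsilon\sqrt t$. For a small constant $\epsilon$, we have $(1+\delta)\ell\ge(1+\delta/2)\psi+\delta t/4$ on the part of the shell in each ball. So
\begin{equation}\label{eq:shell}
\ex_\mu\bigl[e^{(1+\delta/2)\psi};\,t\le\psi<2t\bigr]\le Cn_te^{-\delta t/4},\qquad n_t\le\min\{C^K,e^{CM(\ln M)/t}\}.
\end{equation}

Dominance also controls $\hat\Gamma$. Expanding \eqref{eq:dom} to second order at $Q$ gives $\sum_j(\tr B_jE)^2\le(1-\delta)\|E\|_F^2$ for Hermitian $E$ with $\tr QE=0$. Since $\hat\Gamma$ is the Gram matrix of the projections of the $B_j$ onto this hyperplane,
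\begin{equation}\label{eq:gap}
0\preceq\hat\Gamma\preceq(1-\delta)I .
\end{equation}

\subsection{The Diffuse and Condensed Cases}

In this subsection $Q$ is dominant, and either diffuse or condensed. For Hermitian $X,Y$ put
\[
V(X,Y)=\tr XSYS-\frac{\tr XS^2\,\tr YS^2}{\tr S^2},\qquad\text{so that}\quad\hat\Gamma_{jk}=\frac{V(X_j,X_k)}{M^2}.
\]

\begin{lemma}\label{lem:reg}
Let $X$ be Hermitian and $\bar x=\tr XS^2/\tr S^2$.
\begin{enumerate}
\item[(i)] There is a matrix $T$ with $\|T\|\le C\|X\|$ and $\re(S^{-1}T)=X-\bar xI$. Consequently $V(X,Y)=\re\tr YTS=O(M\|X\|\|Y\|)$.
\item[(ii)] If $\|X\|\le\epsilon\le c$, then $\ex_\mu e^{M\eta_X}\le C\exp\bigl(\frac12(1+C\epsilon)V(X,X)\bigr)$.
\item[(iii)] $f_S(M)=\kappa\,(2\pi\tr S^2)^{-1/2}\err$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Diffuse case.} For (i) take $T=S(X-\bar xI)$. For (ii) apply \eqref{eq:tilt} to $X-\bar xI$. Then $\tilde S\succeq S/2$, and the exponent is $\tr\phi(-Y)$, where $Y=S^{1/2}(X-\bar xI)S^{1/2}$ has $\|Y\|\le C\epsilon$ and $\|Y\|_F^2=V(X,X)$.

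For (iii), all $\sigma_i\asymp1$ by \eqref{eq:apriori}. The characteristic function of $|u|^2-M$ has modulus at most $(1+c\theta^2)^{-M/2}$. For small $\theta$ it equals $\exp(-\frac12\theta^2\tr S^2-\frac i3\theta^3\tr S^3+O(M\theta^4))$. In Fourier inversion the first-order contribution of the cubic term is odd and vanishes, which leaves a relative error $O(1/M)$.

\emph{Condensed case.} Work in an eigenbasis, with $S=\sigma_1\oplus S'$. Then $|X_{11}-\bar x|\le C\|X\|/M$. Form $\tilde X$ from $X-\bar xI$ by deleting the off-diagonal part of the first row and doubling that of the first column. The matrix $T=S\tilde X$ proves (i).

For (ii), shift $X$ so that $X_{11}=0$, which changes neither side. Let $x$ be the rest of its first column and $X'$ its lower block. Put
\[
w^2=\tr XSXS=2\sigma_1x^\dagger S'x+\tr X'S'X'S'=V(X,X)+O(1).
\]
Let $a\ge0$ solve $a=x^\dagger(S'^{-1}-X'+aI)^{-1}x$, so that $a\le(1+C\epsilon)x^\dagger S'x$. Apply \eqref{eq:tilt} to $X-aI$. The Schur complement of the lower block of $\tilde S^{-1}$ is $1/\sigma_1$. Hence $\tilde S\succ0$ and $\|\tilde S\|_F\ge\tilde S_{11}=\sigma_1\ge\delta\|S\|_F$. The exponent is $a\sigma_1+\tr\phi(-Y)$, with $Y=S'^{1/2}(X'-aI)S'^{1/2}$. Since $\|Y\|\le C\epsilon$ and $a\|S'\|_F\le C\sqrt M\,x^\dagger S'x\le C\epsilon w$, it is at most $\frac12(1+C\epsilon)w^2$.

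For (iii), let $\Xi=\sum_{i\ge2}(|u_i|^2-\sigma_i)$ under $\CN(0,S)$. Then $f_S(M)=(e\sigma_1)^{-1}\ex[e^{\Xi/\sigma_1};\,\Xi\le\sigma_1]$. Here $\ex e^{\Xi/\sigma_1}=\exp\sum_{i\ge2}\phi(-\sigma_i/\sigma_1)=1+O(1/M)$, and the event $\Xi>\sigma_1$ contributes $O(e^{-cM})$ by a Chernoff bound. Finally, $\tr S^2=\sigma_1^2\err$.
\end{proof}

It follows that $\hat\Gamma$ has entries $O(1/M)$, and that
\begin{equation}\label{eq:subg}
\mu(|\eta_X|>t)\le Ce^{-cMt^2}\qquad(\|X\|\le1,\ t>0).
\end{equation}

\begin{lemma}\label{lem:ui}
$\ex_\mu e^{(1+\delta/2)\psi}\le C$, uniformly in $K$.
\end{lemma}
\begin{proof}
Summing \eqref{eq:shell} over dyadic shells handles $\psi\ge M^{2/3}$. For any constant $\epsilon'>0$, \eqref{eq:subg} handles the event $\{\psi<M^{2/3},\ \max_j|y_j|>\epsilon'\}$.

It remains to treat $\max_j|y_j|\le\epsilon'$. Put $q=\sqrt{1+\delta}$. For small $\epsilon'$ we have $(1+\delta/2)\psi\le q^2|y|^2/2$ there. Let $X(\chi)=qM^{-1}\sum_j\chi_jX_j$, so that $M\eta_{X(\chi)}=q\chi^Ty$. A Gaussian shift gives
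\[
\ex_\chi\bigl[e^{q\chi^Ty};\,\|X(\chi)\|\le\epsilon\bigr]=e^{q^2|y|^2/2}\,\mathbb P\bigl(\|X(\chi+qy)\|\le\epsilon\bigr)\ge\tfrac12e^{q^2|y|^2/2}.
\]
The last step uses \eqref{eq:series} and $\|X(qy)\|\le C\epsilon'\le\epsilon/2$. By Fubini and Lemma~\ref{lem:reg}(ii), this region contributes at most $C\ex_\chi\exp(\frac12(1+C\epsilon)q^2\chi^T\hat\Gamma\chi)$. For small $\epsilon$ this is bounded, by \eqref{eq:gap} and $\tr\hat\Gamma\le C$.
\end{proof}

\begin{lemma}\label{lem:loop}
$\ex_\mu[e^\psi H(\gamma uu^\dagger)]=H(Q)\det(I-\hat\Gamma)^{-1/2}\err$.
\end{lemma}
\begin{proof}
For $\lambda\in[0,1]$, let $\langle\cdot\rangle$ be the mean under the law proportional to $e^{\lambda\psi}\mu$. Call $\eta_X$ a \emph{mode} if $X$ is Hermitian of bounded norm. By \eqref{eq:subg}, Lemma~\ref{lem:ui} and H\"older's inequality, every mode has $\langle|\eta_X|^k\rangle=O(M^{-k/2})$ for each fixed $k$.

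\emph{Step 1: integration by parts.} Given $X$, take $T$ from Lemma~\ref{lem:reg}(i). Consider the vector field $\xi(u)=\frac12(Tu-\varrho u)$, where $\varrho=\re(u^\dagger Tu)/|u|^2$. It is tangent to every sphere and has divergence $\re\tr T-M\varrho$. Since $\re\tr TS=V(X,I)=0$, on our sphere $\varrho=\eta_{\re T}$ is a mode. The density of $\mu$ is proportional to $e^{-u^\dagger S^{-1}u}$, so for smooth $J$
\[
\ex_\mu\partial_\xi J=M\ex_\mu\bigl[(\eta_X-\varrho\,\eta_{S^{-1}})J\bigr].
\]
Direct differentiation gives
\[
\partial_\xi\eta_Y=V(X,Y)/M+\eta_{\re(YT)}-\varrho\,(\tr YS/M+\eta_Y).
\]
Replace $J$ by $Je^{\lambda\psi}$ and use $\tilde\phi'(y)=y-y^2+O(|y|^3)$. We obtain
\begin{equation}\label{eq:loop}
\langle\eta_XJ\rangle-\lambda\sum_k\frac{V(X,X_k)}{M^2}\langle y_kJ\rangle=\frac1M\langle\partial_\xi J\rangle+\langle(\mathcal R_2+\mathcal R_3)J\rangle .
\end{equation}
Here $\mathcal R_2$ is a linear combination of products of two modes, whose coefficients have bounded absolute sum. The remainder $\mathcal R_3$ is $O(M^{-3/2})$ in every fixed $L^k$ norm.

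\emph{Step 2: moments.} Suppose that for some $J$ the right side of \eqref{eq:loop} is $O(\epsilon)$ for all bounded $X$. Taking $X=X_j$ and applying \eqref{eq:inv} to $\lambda\hat\Gamma$ gives $\langle y_kJ\rangle=O(\epsilon)$. Then $\langle\eta_XJ\rangle=O(\epsilon)$ for all bounded $X$.

With $J=1$, this shows that every mode has mean $O(1/M)$. With $J$ a product of two modes, it then shows that every product of three modes has mean $O(M^{-2})$. Finally take $J=y_l$ and $X=X_j$. The right side is now $\hat\Gamma_{jl}+O(M^{-2})$, so
\[
\langle y_jy_l\rangle=[(I-\lambda\hat\Gamma)^{-1}\hat\Gamma]_{jl}+O(M^{-2}).
\]
Since $\tilde\phi(y)=y^2/2-y^3/3+O(y^4)$,
\[
\frac d{d\lambda}\ln\ex_\mu e^{\lambda\psi}=\langle\psi\rangle=\tfrac12\tr[(I-\lambda\hat\Gamma)^{-1}\hat\Gamma]+O(1/M).
\]
Integration over $\lambda$ gives $\ex_\mu e^\psi=\det(I-\hat\Gamma)^{-1/2}\err$.

\emph{Step 3: the factor $H$.} Take $\lambda=1$. We have
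\[
\Lambda_{jk}(\gamma uu^\dagger)=\frac{\Lambda_{jk}(Q)+\eta_{X_{jk}}/M}{\sqrt{(1+y_j)(1+y_k)}},\qquad X_{jk}=M^2\gamma\sqrt{r_j^0r_k^0r_jr_k}\;\Theta_jQ_0\Theta_k .
\]
The matrix $X_{jk}$ is bounded, so the real and imaginary parts of $\eta_{X_{jk}}$ are modes. Put $\Delta=\Lambda(\gamma uu^\dagger)-\Lambda(Q)$. Then $M\Delta_{jk}$ is a bounded linear combination of modes, plus $O(y_j^2+y_k^2+|\eta_{X_{jk}}|^2)$. This follows from Taylor's formula if $|y_j|,|y_k|\le1/2$, and from \eqref{eq:Lam} otherwise. Hence $\langle\Delta_{jk}\rangle=O(M^{-2})$ and $\langle|\Delta_{jk}|^2\rangle=O(M^{-3})$. By \eqref{eq:Lam},
\[
\ln\frac{H(\gamma uu^\dagger)}{H(Q)}=-\tr[(I-\Lambda(Q))^{-1}\Delta]+O(\|\Delta\|_F^2).
\]
This variable is bounded. By \eqref{eq:inv}, its mean and its second moment are $O(1/M)$. So $\langle H\rangle=H(Q)\err$.
\end{proof}

\subsection{Normalization}

Put $\alpha=\cZ(\Theta)e^{F(Q_0)}H(Q_0)^{1/2}$. From \eqref{eq:master} we now have Proposition~\ref{prop:all}(a)--(c) with $P_M/\alpha$ in place of $P_M$. Part (a) follows from \eqref{eq:crude}, \eqref{eq:Lam} and $1/8\le Mf_S(M)\le\sqrt M$. For part (b), sum \eqref{eq:shell} over dyadic $t\ge1$ with $n_t\le C^K$, and use \eqref{eq:gap} and $\mathrm{rank}\,\hat\Gamma\le K$. Part (c) follows from Lemmas~\ref{lem:reg}(iii) and~\ref{lem:loop}. It remains to prove $\alpha=1+O(1/M)$, which with Lemma~\ref{lem:det} also gives \eqref{eq:Zv}.

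Consider the window $|s|\le1/(2L)$, on which $P_M=\alpha\Pb_M\err$. By \eqref{eq:gprime} and $\nabla F(Q_s)=sI$, the integral of $\Pb_M$ over the corresponding values of $\gamma$ is
\[
\int_{|s|\le1/(2L)}\sqrt{\frac{M|\gamma'(s)|}{2\pi}}\;a(s)\exp\Bigl(M\int_0^st\gamma'(t)\,dt\Bigr)ds,\qquad a(s)=\frac{H(Q_s)}{\sqrt{H(Q_0)\det(I-\Gamma)}} .
\]
Here $a(0)=1$ and $-\gamma'\asymp1$. The row sums of $(I-\Gamma)^{-1}$ are bounded. Repeated differentiation of $d\ln r/ds=(I-\Gamma)^{-1}b$ therefore bounds each derivative of $\ln r_j$, $Q_s$, $M\Gamma_{jk}$ and $M\Lambda_{jk}(Q_s)$, uniformly in $M,j,k$. The same then holds for $\gamma(s)$ and $a(s)$. By Laplace's method the integral is $1+O(1/M)$.

Outside the window, $|\gamma-\gamma_{erg}|\ge c$. In \eqref{eq:jensen} at $Q_0$, use $A\succeq I/L$ and apply Jensen's inequality with the weights $Q_0/\tr Q_0$. This gives
\[
F(\Sigma)-F(Q_0)\le-cM\phi(\gamma/\gamma_{erg}-1)\qquad\text{when }\tr\Sigma=M\gamma .
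\]
By part (a), the values $\gamma\le2L$ outside the window carry mass at most $\alpha e^{-cM}$. The values $\gamma>2L$ require $|g|^2>2M$ and carry mass at most $e^{-cM}$. The total mass is one, so $\alpha=1+O(1/M)$.

\section{Proof of Proposition \ref{prop:generic}}\label{app:generic}

Put $\zeta_k=1/p_k$. For $\tr\Sigma=M\gamma$, let $t_k(\Sigma)=\tr(A^{1/2}R_kA^{1/2}\Sigma)/N_k\in[0,C]$. Up to a term independent of $\Sigma$, $F(\Sigma)/M$ equals
\[
\varphi_\Sigma(\zeta)=\frac1M\Bigl[\ln\det\Sigma-\tr A\Sigma-\sum_kN_k\ln(\zeta_k+t_k(\Sigma))\Bigr].
\]
These functions are convex and uniformly Lipschitz on $[1/(4L),4L]^K$, and so is $\varphi=\max_\Sigma\varphi_\Sigma$. Its distributional Laplacian $\nu$ is therefore a positive measure of mass at most $C$ on $[1/(2L),2L]^K$. By the Hardy--Littlewood maximal inequality, every $\zeta\in[1/L,L]^K$ outside a set of measure $C/\beta$ satisfies $\nu(B(\zeta,\rho))\le\beta\rho^K$ for all $\rho\le c$.

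Fix such a $\zeta$ and a maximizer $Q$ there. The function
\[
x\mapsto\varphi(\zeta+x)-\varphi(\zeta)-x^T\nabla\varphi_Q(\zeta)
\]
is convex and nonnegative, and vanishes at $0$. By Green's formula, its mean over $B(0,\rho)$ is at most $C\beta\rho^2$. By the sub-mean-value inequality, it is at most $C\beta|x|^2$ for $|x|\le c$. For any $\Sigma$, convexity now gives
\[
\varphi_\Sigma(\zeta)+x^T\nabla\varphi_\Sigma(\zeta)\le\varphi(\zeta+x)\le\varphi_Q(\zeta)+x^T\nabla\varphi_Q(\zeta)+C\beta|x|^2 .
\]
Take $x=(\nabla\varphi_\Sigma-\nabla\varphi_Q)/(2C\beta)$, which is allowed once $\beta$ exceeds a constant. With \eqref{eq:FD},
\[
D(\Sigma)-\Psi(y(\Sigma))\ge\frac{cM}\beta|\nabla\varphi_\Sigma-\nabla\varphi_Q|^2\ge\frac{cM}\beta\sum_k\bigl(t_k(\Sigma)-t_k(Q)\bigr)^2\ge\frac c\beta\Psi(y(\Sigma)).
\]
The last step uses $1+y_j\asymp1$. Choosing $\beta$ to be a small multiple of $1/\delta$ proves \eqref{eq:dom} for small $\delta$. For other $\delta$ the measure bound is trivial. The change of variables from $\zeta$ to $p$ has bounded Jacobian.

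\section{Proof of Proposition \ref{prop:ber}}\label{app:ber}

Since $s_c/2\le-1/(2L)$, the last subsection of Appendix~\ref{app:pdf} gives $\mathbb P(\gamma>\gamma_1)\le Ce^{-cM}$. The values $\gamma>\gamma_1$ thus contribute at most $Ce^{-cM}P_e(\gamma_1)$ to $\ex P_e(\gamma)$, while the others contribute at least $P_e(\gamma_1)/2$. On $(0,\gamma_1]$ apply Proposition~\ref{prop:pdf} with $\delta=1/2$.

\end{document}
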